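# Saturn rings and stability without a critical atom number in a binary dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two dipolar Bose-Einstein condensates, each stable on its own, in concentric harmonic traps, using the three-dimensional Gross-Pitaevskii equations. We prove that such a mixture need not have a critical atom number, even when the inter-species attraction makes its energy unbounded below. The dipolar field of one species holds the other in a detached ring, and an energy barrier that grows with the number of atoms prevents collapse. For an explicit open set of traps, an entire wedge $N_2\le\eta_0N_1$ of the phase plot is stable. With suitable traps, stability at all large atom numbers holds for any composition and any inter-species scattering length above $-2\bar a$, where $\bar a$ is the inter-species dipolar length. We also find the mixing-demixing threshold of a minority species in closed form, and prove that the unique ground state can pass through a Saturn profile at this threshold. No roton instability is involved.

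## I. Introduction

Mixtures of two dipolar Bose-Einstein condensates (BECs) have been produced with erbium and dysprosium [1] and with two dysprosium isotopes [2]. After early work on oppositely polarized gases [3], Young-S. and Adhikari [4] simulated disk-shaped Er-Dy and Cr-Dy mixtures and made three observations:

- The mixture always lost stability beyond a critical number of atoms.
- It demixed as the inter-species scattering length $a_{12}$ was raised.
- Near the stability line, one species could form a core surrounded by a ring. They tentatively attributed this Saturn profile to the roton instability known for a single species [5].

Later studies examined roton immiscibility [6], the dependence of miscibility and collapse on the trap [7,8], and ring patterns in box traps [9]. Their results for trapped mixtures are mainly numerical, while the homogeneous stability criterion is known analytically [6,8]. For one species, the Thomas-Fermi (TF) profile is an exact spheroid [10], and ground states and metastable states have been studied rigorously [11–13].

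The closest antecedent of our mechanism is due to Eberlein, Giovanazzi, and O'Dell [10]. They noticed that the potential outside a single condensate has a ring-shaped minimum when the dipolar length exceeds the scattering length. In that setting the ring signals an instability.

Here we show that a second species can see such a minimum around a stable condensate, and that the ring then stabilizes the mixture. The critical number of Ref. [4] is therefore not a general consequence of collapse (Theorem 1). We also determine the demixing threshold of a minority species and prove that Saturn ground states exist (Theorem 2). To our knowledge, none of these statements has been established before. The main tool is a proof that the TF limit holds uniformly in space, with no smallness assumption on the dipole moments.

Section II sets out the model. Section III contains the results and their proofs, and Sec. IV summarizes them and states their limits.

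## II. Mean-field model

We set $\hbar=1$. Species $i=1,2$ has mass $m_i$, atom number $N_i$, scattering length $a_i$, and magnetic moment $\mu_i>0$ along $z$. Its trap is
$$V_i=p_i\rho^2+q_iz^2,\qquad p_i,q_i>0,$$
with $\rho^2=x^2+y^2$. With $n_i=|\psi_i|^2$, the Gross-Pitaevskii (GP) energy of Ref. [4] is
$$E=\sum_i\int\Big(\frac{|\nabla\psi_i|^2}{2m_i}+V_in_i\Big)+\frac12\langle n,Kn\rangle,\qquad K=A+dd^{T}P. \tag{1}$$
Here $P$ is the Fourier multiplier $k_z^2/k^2$, so $0\le P\le1$, and $d_i=\sqrt{\mu_0}\,\mu_i$. The matrix $A$ is given by
$$A_{ii}=\frac{4\pi}{m_i}\big(a_i-a_{dd}^{(i)}\big),\qquad A_{12}=\frac{2\pi}{m_R}(a_{12}-\bar a),$$
where $m_R$ is the reduced mass, $a_{dd}^{(i)}=m_id_i^2/12\pi$, and $\bar a=m_Rd_1d_2/6\pi$.

**Throughout we assume $a_i>a_{dd}^{(i)}$**, so that each species alone is stable. We define $\beta$ and $\beta_0$ by
$$A_{12}=-\beta d_1d_2,\qquad a_{12}=\bar a(1-3\beta),\qquad \beta_0=\frac{\sqrt{A_{11}A_{22}}}{d_1d_2}. \tag{2}$$

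For $|\beta|<\beta_0$ the matrix $A$ is positive definite. For $\beta>\beta_0$ the energy is unbounded below for all $N_1,N_2>0$. To see this, choose small $c_1,c_2>0$ with $c^TAc<0$. Choose a smooth density $f$ so elongated along $z$ that $\langle cf,Kcf\rangle<0$. Put $c_iL^{-3}f(\mathbf r/L)$ into species $i$, and keep the remaining atoms in a fixed cloud elsewhere. As $L\to0$, the energy is $-CL^{-3}+O(L^{-2})$ with $C>0$.

States belong to $\Sigma=\{\psi\in H^1:|\mathbf r|\psi\in L^2\}$, which embeds compactly in $L^2\cap L^4$.

**Definition.** The mixture is *stable* at $(N_1,N_2)$ if there is a relatively open set $\mathcal W$ of states with these atom numbers such that $E$ is coercive on $\mathcal W$, attains its minimum there, and has a strictly larger infimum on $\partial\mathcal W$. The difference is the *barrier*.

The minimizers are stationary GP states. The GP flow is locally well posed in $\Sigma$ and conserves $E$ and $N_i$; the argument of Ref. [11] applies componentwise. Hence a solution that starts in $\mathcal W$ below the barrier stays there forever and does not collapse.

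We call species 1 the host and species 2 the guest. The substitution $\psi_i=N_1^{1/5}u_i(N_1^{-1/5}\mathbf r)$ turns $E/N_1^{7/5}$ into the functional (1) with $1/2m_i$ replaced by $\kappa_i$, where
$$\kappa_i=\frac{\varepsilon^2}{2m_i},\quad \varepsilon=N_1^{-2/5},\quad \|u_1\|^2=1,\quad \|u_2\|^2=\eta=\frac{N_2}{N_1}.$$
We use these variables unless stated otherwise. Unlabelled norms are $L^2$ norms. The symbol $\mathsf e$ denotes any bound of the form $Ce^{-c/\varepsilon}$, and the constants $C,c>0$ may change between lines.

## III. Analytical results

### A. One species and a test atom

The TF density of the host alone is [10]
$$n_0=n_c(1-\xi_\perp-\xi_z)_+,\qquad \xi_\perp=\rho^2/R^2,\quad \xi_z=z^2/Z^2,$$
with $8\pi n_cR^2Z=15$. Let $\Omega$ be its closed support and $\gamma=R/Z$. The Newtonian potential, $-\Delta U=n_0$, is [14]
$$U=\frac{n_cR^2Z}{8}\int_0^\infty\Big(1-\frac{\rho^2}{R^2+t}-\frac{z^2}{Z^2+t}\Big)_+^2\frac{dt}{(R^2+t)\sqrt{Z^2+t}} .$$
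The dipolar field $h_0=d_1Pn_0=-d_1\partial_z^2U$ is therefore
$$h_0=d_1n_c\int_{\tau_0}^\infty\Big[1-\frac{\gamma^2\xi_\perp}{\gamma^2+\tau}-\frac{3\xi_z}{1+\tau}\Big]d\sigma,\qquad d\sigma=\frac{\gamma^2\,d\tau}{2(\gamma^2+\tau)(1+\tau)^{3/2}} . \tag{3}$$
Here $\tau_0=0$ in $\Omega$. Outside $\Omega$, $\tau_0$ labels the confocal spheroid $\gamma^2\xi_\perp/(\gamma^2+\tau_0)+\xi_z/(1+\tau_0)=1$. The field $h_0$ is continuous and vanishes at infinity.

Define three elementary integrals, all in $(0,1)$:
$$I_0=\int_0^\infty d\sigma,\qquad I_1=\int_0^\infty\frac{\gamma^2d\sigma}{\gamma^2+\tau},\qquad I_2=\int_0^\infty\frac{3\,d\sigma}{1+\tau}.$$
The function
$$\Phi_1=V_1+A_{11}n_0+d_1h_0-\nu_0$$
vanishes on $\Omega$ exactly when
$$p_1R^2=n_c(A_{11}+d_1^2I_1),\quad q_1Z^2=n_c(A_{11}+d_1^2I_2),\quad \nu_0=n_c(A_{11}+d_1^2I_0).$$
These equations give $q_1/p_1=\gamma^2(A_{11}+d_1^2I_2)/(A_{11}+d_1^2I_1)$, which has a solution $\gamma$ by continuity. As $q_1/p_1\to\infty$, we have $\gamma\to\infty$ and $I_0\to1$.

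A guest atom sees the potential
$$\Phi_2=V_2+A_{12}n_0+d_2h_0 .$$
To describe its minima, put
$$t_\perp=\frac{p_2}{p_1}\frac{A_{11}+d_1^2I_1}{d_1d_2},\qquad t_z=\frac{q_2}{q_1}\frac{A_{11}+d_1^2I_2}{d_1d_2},\qquad \beta_p=I_2-t_z . \tag{4}$$
If $t_\perp\ge I_1$, set $\tau_*=0$ and $\beta_e=I_1-t_\perp$. If $t_\perp<I_1$, define $\tau_*>0$ and $\beta_e>0$ by
$$\int_{\tau_*}^\infty\frac{\gamma^2d\sigma}{\gamma^2+\tau}=t_\perp,\qquad \beta_e=\int_0^{\tau_*}d\sigma . \tag{5}$$
Let $\Gamma$ be the circle $z=0$, $\rho^2=R^2+Z^2\tau_*$. The *ring condition* is
$$t_\perp<I_1\quad\text{and}\quad\beta_p<\beta_e . \tag{R}$$
It holds when the guest is confined weakly enough radially and tightly enough axially. It implies that $\Gamma$ lies at a positive distance from $\Omega$.

**Lemma 1.**

(a) $\Phi_1>0$ outside $\Omega$.

(b) $\min\Phi_2=d_1d_2n_c(I_0-\max\{\beta,\beta_p,\beta_e\})$. If one of $\beta,\beta_p,\beta_e$ exceeds the other two, the set of minima is, respectively, the origin, the two poles of $\Omega$, or $\Gamma$. If (R) holds and $\beta=\beta_e$, it is $\{0\}\cup\Gamma$.

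(c) In the limiting case $p_2=0$, if $\beta,\beta_p<I_0$, then $\Phi_2>0$ everywhere and $\inf\Phi_2=0$.

*Proof.* In the variables $(\rho^2,z^2)$, the set $\Omega$ is a triangle whose vertices are the origin, the rim, and the poles. Both $\Phi_i$ are affine on it. By Eq. (3), they are also affine in $z^2$ on each exterior confocal spheroid, as observed in Ref. [10]. It thus suffices to examine the origin, the exterior axis, and the exterior plane $z=0$.

On the exterior axis $\Delta U=0$, so
$$h_0=d_1(\partial_x^2+\partial_y^2)U=-d_1n_cR^2Z\int_0^\infty\Big(1-\frac{z^2}{Z^2+t}\Big)_+\frac{dt}{(R^2+t)^2\sqrt{Z^2+t}}.$$
This increases with $|z|$, and hence so do both $\Phi_i$.

In the plane,
$$h_0=d_1n_c\int_0^\infty\Big(1-\frac{\gamma^2\xi_\perp}{\gamma^2+\tau}\Big)_+d\sigma>0 .$$
This is strictly convex in $\xi_\perp\ge1$, with slope $-d_1n_cI_1$ at $\xi_\perp=1$. The outer slope of $\Phi_1$ at the rim is therefore $A_{11}n_c>0$, which proves (a).

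By the same convexity, $\Phi_2$ has a single minimum in the exterior plane. It lies on $\Gamma$ and equals $d_1d_2n_c(I_0-\beta_e)$. The values at the poles and at the origin are $d_1d_2n_c(I_0-\beta_p)$ and $d_1d_2n_c(I_0-\beta)$. Comparing the three values gives (b). For $p_2=0$, the values in the exterior plane are positive and tend to zero, which gives (c). ∎

### B. Two species at large atom number

In this subsection $|\beta|<\beta_0$, so $K\ge a$ for some $a>0$. We first recall the standard convexity argument (compare Ref. [12]).

A minimizer $u$ exists by compactness and can be chosen positive. By elliptic regularity it is smooth and rapidly decreasing. It solves
$$H_iu_i=0,\qquad H_i=-\kappa_i\Delta+W_i-\nu_i,\qquad W_i=V_i+(Kn)_i .$$
Positivity of $u_i$ gives
$$\langle w,H_iw\rangle=\kappa_i\int\Big|\nabla w-w\frac{\nabla u_i}{u_i}\Big|^2\ge0 . \tag{6}$$
For any state $w$ with the same norms as $u$, and $\delta n_i=|w_i|^2-n_i$,
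$$E(w)-E(u)=\sum_i\langle w_i,H_iw_i\rangle+\tfrac12\langle\delta n,K\delta n\rangle . \tag{7}$$
Thus the ground state is unique up to constant phases, and hence axially symmetric. By uniqueness and compactness, it depends continuously on $\beta$.

Write $M=d\cdot n$ and $h=PM$.

**Proposition 2.** Let $\varepsilon\to0$ together with one of the following limits.

- (L1) $\eta\to0$, with the traps fixed and $\beta$ in a compact subset of $(-\beta_0,\beta_0)$.
- (L2) $p_2\to0$, with $\eta$ and the other trap constants fixed, $\beta=0$, and $\beta_p<I_0$.

Then $n_1\to n_0$, $n_2\to0$, and $h\to h_0$ uniformly on $\mathbb R^3$.

*Proof.* All constants below are uniform along these limits.

*Step 1: convergence in $L^2$.* Let $E_{\rm TF}$ be the energy without its gradient terms. With $\delta n=(n_1-n_0,n_2)$,
$$E_{\rm TF}(n)-E_{\rm TF}(n_0,0)=\int(\Phi_1n_1+\Phi_2n_2)+\tfrac12\langle\delta n,K\delta n\rangle .$$
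By Lemma 1, the integral is at least $-C\eta$ in case (L1) and nonnegative in case (L2).

On the other hand, $\limsup E(u)\le E_{\rm TF}(n_0,0)$. To see this, use a smooth approximation of $\sqrt{n_0}$ as a trial state for the host. For the guest, use a fixed bump in case (L1). In case (L2), use a bump of radius $L$ and height $t$, and let $L\to\infty$ and then $t\to0$ after taking the limit.

Hence $\|\delta n\|\to0$ and $\|h-h_0\|\to0$. The energy bound also gives $\int(1+z^2)n_i\le C$.

*Step 2: unweighted bounds.* Differentiate $H_iu_i=0$ in a Cartesian direction $j$, pair with $2\partial_ju_i$, and sum over $i$:
$$2\sum_i\langle\partial_ju_i,H_i\partial_ju_i\rangle+\langle\partial_jn,K\partial_jn\rangle=\sum_i\int n_i\,\partial_j^2V_i\le C .$$
This gives $\|\nabla n\|+\|\nabla h\|\le C$. By Eq. (6), it also gives $\|\partial_j^2u_i-(\partial_ju_i)^2/u_i\|\le C/\varepsilon$. The scalar product of this function with $u_i$ is $-2\|\partial_ju_i\|^2$, so
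$$\kappa_i\|\nabla u_i\|^2\le C\varepsilon . \tag{8}$$

We also need a crude continuity bound. Since $\|Kn\|\le C$, the variational principle and the Gagliardo-Nirenberg inequality give $-C\varepsilon^{-6}\le\nu_i\le C$. Moreover,
$$\|(Kn)_iu_i\|\le\|Kn\|_6\|u_i\|_3\le C,\qquad \|\kappa_i\Delta u_i\|\le\|(-\kappa_i\Delta+V_i)u_i\|+C .$$
The equation then yields $\|u_i\|_{H^2}\le C\varepsilon^{-8}$. Consequently, $n_i$ and $h$ have $H^2$ norms, and hence $C^{1/2}$ norms, at most $C\varepsilon^{-16}$.

*Step 3: weighted bounds.* Put $s=\rho^2/2$ and $\Pi=\{(s,z):s>0\}$. Then $d^3r=2\pi\,ds\,dz$ and $\Delta=\partial_s2s\partial_s+\partial_z^2$. For $s_0\ge0$, define
$$D=(s-s_0)^2+\ell^2,\qquad \ell=\varepsilon^{1/3},\qquad g=D^{-\alpha/2},\qquad 0\le\alpha\le\tfrac18 .$$
We claim that for one fixed small $\alpha>0$, uniformly in $s_0$,
$$\int_\Pi g\,\big(|\partial_sn|^2+|\partial_sh|^2\big)\le C . \tag{9}$$

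Omit the species index for the moment. The derivative $v=\partial_su$ satisfies $Hv-2\kappa\partial_sv+u\,\partial_sW=0$. Multiply by $2gv$ and integrate:
$$2\int_\Pi g^{1/2}v\,H(g^{1/2}v)+2\kappa g(0)\int v(0,z)^2dz+\int_\Pi g\,\partial_sn\,\partial_sW=\kappa\int_\Pi\Big(\frac{sg'^2}{g}-2g'\Big)v^2 .$$
The first two terms are nonnegative. The bracket on the right is at most $s\ell^{-2-\alpha}$, because $s_0\ge0$. Since $2sv^2=(\partial_\rho u)^2$, Eq. (8) bounds the right side by $C$. Summing over species gives
$$a\int_\Pi g|\partial_sn|^2+\int_\Pi g\,\partial_sM\,\partial_sh\le C+\sum_i2p_i\Big|\int_\Pi g\,\partial_sn_i\Big| . \tag{10}$$
We estimate the dipolar term and the trap term in turn.

*The dipolar term.* Regard functions on $\Pi$ as functions of $(x',z)\in\mathbb R^4\times\mathbb R$, with $s=|x'|^2/2$. The five-dimensional Laplacian is $\Delta_5=\Delta+2\partial_s$, and $\partial_s\Delta=\Delta_5\partial_s$. Therefore
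$$\partial_sh=P_5\,\partial_sM,\qquad P_5=\partial_z^2\Delta_5^{-1}.$$
Up to a constant factor, the norm of $L^2(\Pi)$ is that of $L^2(\mathbb R^5,|x'|^{-2})$. If $F=-\Delta_5G$ is smooth and rapidly decreasing, with $G$ vanishing at infinity, integration by parts gives
$$\int_\Pi F\,P_5F=\int_\Pi(2sG_{zs}^2+G_{zz}^2)+\int G_z(0,z)^2dz\ge0 . \tag{11}$$

To insert the weight $g$, we use two published facts.

1. Second-order Riesz transforms are bounded on $L^2$ with any Muckenhoupt $A_2$ weight, with a bound depending only on the $A_2$ constant and the dimension [15].
2. For a quartic polynomial $D$ on $\mathbb R^5$ and $0<c<1/4$, the average of $|D|^{-c}$ over any ball $B$ is at most $C_c(\sup_B|D|)^{-c}$ [16]. Hence $|D|^{\pm c}$ are $A_2$ weights, uniformly in $D$.

The weight $|x'|^{-3}$ belongs to $A_2$. Hölder's inequality then shows that
$$|x'|^{-2}D^{-c}=(|x'|^{-3})^{2/3}(D^{-3c})^{1/3}$$
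is uniformly in $A_2$ for $|c|\le1/16$.

We now use the conjugation device of Ref. [17]. The analytic family $T(\zeta)=D^{-\zeta/4}P_5D^{\zeta/4}$ is uniformly bounded on $L^2(\Pi)$ for complex $|\zeta|\le1/8$. The Schwarz lemma gives $\|T(\alpha)-T(0)\|\le C\alpha$. Together with Eq. (11), this yields
$$\int_\Pi g\,\partial_sM\,\partial_sh\ge-C\alpha\int_\Pi g|\partial_sM|^2,\qquad \int_\Pi g|\partial_sh|^2\le C\int_\Pi g|\partial_sM|^2 . \tag{12}$$

*The trap term.* For one species at fixed $z$, let
$$m=\int n\,ds,\qquad j=\int(\partial_sn)^2ds,\qquad S=\sup_sn .$$
Integrating $\partial_s(n^{3/2})$ gives $S\le C(mj)^{1/3}$. With $t=|s-s_0|$, we also have
$$|n(s)-n(s_0)|\le\min\{S,(jt)^{1/2}\},\qquad g\le t^{-\alpha},\qquad |g'|\le\alpha t^{-1-\alpha}.$$
Integrate $g\,\partial_s[n-n(s_0)]$ by parts and split the integral at $t=S^2/j$. The result is
$$\Big|\int g\,\partial_sn\,ds\Big|\le CS^{1-2\alpha}j^{\alpha}\le Cm^{(1-2\alpha)/3}j^{(1+\alpha)/3}.$$
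For $\alpha=0$ this bound is immediate. Now apply Hölder's inequality in $z$, using $\int(1+z^2)m\,dz\le C$ and $(1-2\alpha)/(1+\alpha)>1/2$:
$$\Big|\int_\Pi g\,\partial_sn\Big|\le C\Big(\int_\Pi|\partial_sn|^2\Big)^{(1+\alpha)/3}. \tag{13}$$

Equations (10), (11), and (13) with $\alpha=0$ give $\int_\Pi|\partial_sn|^2\le C$. The right side of Eq. (10) is then bounded for every $\alpha\le1/8$. Choose $\alpha$ so small that the negative term in Eq. (12) is absorbed by the first term of Eq. (10). This proves Eq. (9).

*Step 4: uniform convergence.* Let $F$ be $n_1$, $n_2$, or $h$, and let $F^0$ be its $L^2$ limit. Fix $(s_0,z_0)$. For $t\le1$, put $\bar t=\max(t,\ell)$ and
$$B_t=[s_0,s_0+t]\times[z_0,z_0+t\bar t^{\alpha/2}] .$$
On $B_t$, Eq. (9) gives $\|\partial_sF\|\le C\bar t^{\alpha/2}$, and Step 2 gives $\|\partial_zF\|\le C$. Poincaré's inequality shows that the averages of $F$ over $B_t$ and $B_{t/2}$ differ by at most
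$$C\big(\bar t^{-\alpha/4}\|\partial_sF\|_{L^2(B_t)}+\bar t^{\alpha/4}\|\partial_zF\|_{L^2(B_t)}\big)\le C\bar t^{\alpha/4}.$$

Sum over dyadic scales from $t$ down to $\varepsilon^{68}$. At that last scale, the $C^{1/2}$ bound of Step 2 makes the oscillation of $F$ at most $C\varepsilon$. Therefore
$$|F-F^0|(s_0,z_0)\le C\Big(t^{\alpha/4}+\ell^{\alpha/4}\ln\frac1\varepsilon+\varepsilon\Big)+\operatorname{osc}_{B_t}F^0+|B_t|^{-1/2}\|F-F^0\| .$$
The function $F^0$ is uniformly continuous on $\Pi$. Take the limit at fixed $t$, and then let $t\to0$. ∎

The number $\nu_i$ is the lowest eigenvalue of $-\kappa_i\Delta+W_i$. It is at least $\inf W_i$, and testing with a small bump gives a matching upper bound in the limit. Proposition 2 thus implies, uniformly in space,
$$W_1-\nu_1=\Phi_1+o(1),\qquad W_2-\nu_2=\Phi_2-\inf\Phi_2+o(1). \tag{14}$$
In case (L2), $\inf\Phi_2\to0$ by Lemma 1(c).

We will also use a standard tunnelling estimate.

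**Lemma 3.** Suppose $\varphi\ge0$ satisfies $\kappa_i\Delta\varphi\ge c\varphi$ within a fixed distance $r$ of a set $F$. Then $\sup_F\varphi^2+\int_F\varphi^2\le\mathsf e\,\|\varphi\|^2$.

*Proof.* Put $k=\sqrt{c/\kappa_i}$. For $x\in F$, the mean of $\varphi$ over a sphere of radius $r'<r$ about $x$ is at least $\varphi(x)\sinh(kr')/(kr')$. Averaging over $r/2<r'<r$ gives $\varphi(x)^2\le\mathsf e\int_{|y-x|<r}\varphi^2$. This proves the pointwise bound, and integration over $x\in F$ proves the other. ∎

### C. Stability domain

**Theorem 1.**

(a) Suppose that (R) holds and that
$$a_{12}>a_*:=\bar a(1-3\beta_e).$$
Then there is $\eta_0>0$ such that the mixture is stable for **every** $N_1>0$ and every $0<N_2\le\eta_0N_1$.

(b) Let $a_{12}>-2\bar a$, and let $\eta>0$ be arbitrary. Then there are concentric harmonic traps in which the mixture with $N_2=\eta N_1$ is stable for all sufficiently large $N_1$.

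In both cases, for large $N_1$, the two species are separated by a gap containing at most $C\exp(-cN_1^{2/5})$ atoms. The host surrounds the origin and the guest lies outside it, near $\Gamma$ in case (a). If $a_{12}<\bar a$, the barrier is at least $cN_1^{1/5}$ in unscaled units. If $a_{12}\ge\bar a$, these states are ground states.

The theorem does not require $\beta\le\beta_0$. In particular, part (a) applies throughout $\beta_0<\beta<\beta_e$, where the energy is unbounded below.

*Proof.* Let $E_0$ be the energy at $\beta=0$, and let $u$ be its ground state. In this proof $n_i$, $W_i$, $H_i$, $K$, and $\Phi_2$ refer to $\beta=0$. With $b=\beta d_1d_2$,
$$E(w)=E_0(w)-b\,O(w),\qquad O(w)=\int|w_1w_2|^2 .$$

*Step 1: separation.* In case (a), choose $b'$ with $\max(b,0)<b'<\beta_ed_1d_2$. Let $F_2$ be the complement of a thin open tube around $\Gamma$.

In case (b) we have $\beta<1$. Choose the host trap so flat that $I_0>\beta$, and choose $q_2$ so large that $\beta_p<I_0$. Then choose $b'$ with $\max(b,0)<b'<I_0d_1d_2$. Let $F_2$ be a closed ball containing $\Omega$ in its interior.

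In both cases, let $F_1$ be the complement of a thin open neighborhood of $\Omega$. There are smooth functions $\chi_i\ge0$, supported in $F_i$ and with bounded gradients, such that $\chi_1+\chi_2=1$.

Apply Lemma 1 with $\beta$ replaced by $b'/d_1d_2$, together with Proposition 2 and Eq. (14). For small $\varepsilon$, and small $\eta$ in case (a) or small $p_2$ in case (b), we obtain
$$W_i-\nu_i-b'n_j\ge2c\quad\text{within a fixed distance of }F_i, \tag{15}$$
where $\{i,j\}=\{1,2\}$. In addition, $n_i\le C$ and $W_i-\nu_i\ge-C$ everywhere. In case (b) we now fix such a $p_2$. Lemma 3 gives
$$\sup_{F_i}n_i+\int_{F_i}n_i\le\mathsf e . \tag{16}$$

*Step 2: an operator inequality.* We claim that
$$H_i\ge b'n_j+c\,\mathbf 1_{F_i}-\mathsf e . \tag{17}$$
Let $\varphi$ be the normalized ground state of $H_i-b'n_j-c\mathbf 1_{F_i}$, with eigenvalue $\lambda$. Testing with $u_i$ shows that $\lambda\le0$. Equation (15) and Lemma 3 then give $\int_{F_i}\varphi^2\le\mathsf e$.

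The complement of $F_i$ lies in $F_j$, where $n_j\le\mathsf e$. Since $H_i\ge0$,
$$\lambda\ge-\int(b'n_j+c\mathbf 1_{F_i})\varphi^2\ge-\mathsf e .$$
This proves Eq. (17).

*Step 3: the overlap.* For any normalized state $w$, put $X=E_0(w)-E_0(u)$. Equations (7) and (17) give $\|\delta n\|^2\le CX$ and
$$b'\int\big(n_2|w_1|^2+n_1|w_2|^2\big)+c\sum_i\int_{F_i}|w_i|^2\le X+\mathsf e . \tag{18}$$
By Eq. (6),
$$\langle\chi_iw_i,H_i\chi_iw_i\rangle\le2\langle w_i,H_iw_i\rangle+2\kappa_i\int|\nabla\chi_i|^2|w_i|^2\le C(X+\mathsf e).$$
Since $W_i-\nu_i\ge-C$, it follows that
$$\varepsilon^2\|\nabla(\chi_iw_i)\|^2+\|\chi_iw_i\|^2\le C(X+\mathsf e).$$
The Gagliardo-Nirenberg inequality and Eq. (16) now yield
$$\|\delta n_i\|_{L^2(\chi_i\ge1/2)}\le4\|\chi_iw_i\|_4^2+\mathsf e\le C\varepsilon^{-3/2}(X+\mathsf e).$$

The two sets $\{\chi_i\ge1/2\}$ cover space. Moreover,
$$|w_1w_2|^2=n_2|w_1|^2+n_1|w_2|^2-n_1n_2+\delta n_1\delta n_2 .$$
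Combining these facts with Eq. (18) gives
$$O(w)\le(X+\mathsf e)\Big(\frac1{b'}+C\varepsilon^{-3/2}X^{1/2}\Big). \tag{19}$$

*Step 4: the barrier.* Suppose $b>0$. Since $b<b'$, we can fix $\theta>0$ such that $c_1=1-b/b'-Cb\sqrt\theta$ is positive. On the closure of $\mathcal W=\{X<\theta\varepsilon^3\}$, Eq. (19) gives
$$E(w)\ge E_0(u)+c_1X-\mathsf e,\qquad\text{whereas}\qquad E(u)\le E_0(u).$$

The set $\{X\le\theta\varepsilon^3\}$ is bounded and weakly closed in $\Sigma\times\Sigma$, and $E$ is weakly lower semicontinuous. Hence $E$ attains its minimum on this set, and every minimizer has $X\le\mathsf e$. For small $\varepsilon$, the minimizers therefore lie in $\mathcal W$, and the barrier is at least $c_1\theta\varepsilon^3/2$. Multiplication by $N_1^{7/5}$ gives the stated barrier $cN_1^{1/5}$.

If $b\le0$, then $E\ge E_0$, so global minimizers exist. They satisfy $X\le|b|\,O(u)\le\mathsf e$ by Eq. (16).

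For either sign of $b$, Eq. (18) shows that the number of atoms of species $i$ in $F_i$ is exponentially small. The gap is $F_1\cap F_2$. This proves (b), and it proves (a) for $N_1\ge N_0$ and $\eta\le\eta_1$, with fixed $N_0$ and $\eta_1>0$.

*Step 5: bounded $N_1$.* Return to unscaled variables. Let $E_1$ be the energy of the host alone and $e_1$ its minimum, which is bounded for $N_1\le N_0$. Let $T$ be the kinetic plus trap energy of the guest. Then $\|n_1\|\le CE_1^{1/2}$ and $\|n_2\|\le CN_2^{1/4}T^{3/4}$, so
$$E\ge E_1+T-CE_1^{1/2}N_2^{1/4}T^{3/4}.$$
Thus $E$ is coercive on $\{T\le1\}$ and attains its minimum there. For $N_2\le1$, it is at least $e_1+1-CN_2^{1/4}$ on $\{T=1\}$. The host ground state combined with a Gaussian guest has energy at most $e_1+CN_2$.

Hence $\mathcal W=\{T<1\}$ establishes stability whenever $N_2\le N_2^0$, for some $N_2^0>0$ independent of $N_1\le N_0$. Taking $\eta_0=\min(\eta_1,N_2^0/N_0)$ completes the proof. ∎

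**Example.** For a spherical host, $(I_0,I_1,I_2)=(1/3,1/5,3/5)$. If $t_\perp<1/5$, Eq. (5) gives the ring radius $\rho_*$ and the threshold explicitly:
$$\rho_*=R\,(5t_\perp)^{-1/5},\qquad a_*=\bar a\,(5t_\perp)^{3/5}.$$

Take an Er host with $a_1=110a_0$ and $a_{dd}^{(1)}=66a_0$, where $a_0$ is the Bohr radius. It is spherical when $q_1/p_1=37/19$. Take a Dy guest with $a_2=140a_0$ and $a_{dd}^{(2)}=131a_0$, so that $d_2/d_1=10/7$ and $\bar a\approx93a_0$. Choose $q_2=q_1$ and $p_2=p_1/9$.

Then $\beta_p\approx0.02$ and $\beta_e\approx0.22$, so (R) holds, with $\rho_*\approx1.4R$. The energy is unbounded below for $a_{12}\lesssim73a_0$. Nevertheless, a stability wedge exists for every $a_{12}>a_*\approx31a_0$.

### D. Mixing, demixing, and the Saturn profile

We now consider $|\beta|<\beta_0$. In this window the ground state is unique for all atom numbers, so there is no stability line.

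**Theorem 2.**

(a) Suppose that one of $\beta,\beta_p,\beta_e$ exceeds the other two. Fix any neighborhood of the corresponding set: the origin, the two poles, or $\Gamma$. For large $N_1$ and small $\eta$, all but a fraction $\mathsf e$ of the guest atoms lie in that neighborhood. Thus, as $N_1\to\infty$ and $\eta\to0$, the guest leaves the interior of the host at
$$a_{12}^{\rm demix}=\bar a\,\big(1-3\max\{\beta_p,\beta_e\}\big), \tag{20}$$
provided this value lies in the window.

(b) Suppose that (R) holds and $\beta_e<\beta_0$. Fix a small ball $B$ about the origin, a thin tube $\mathcal T$ around $\Gamma$, a fraction $f\in(0,1)$, and a tolerance $\Delta\beta>0$. For all large $N_1$ and small $\eta$, there is a $\beta$ with $|\beta-\beta_e|\le\Delta\beta$ for which the ground state has a Saturn profile:

- a fraction $f$ of the guest atoms lies in $B$;
- a fraction at least $1-f-\mathsf e$ lies in $\mathcal T$;
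- the guest density outside $B\cup\mathcal T$ is at most $\eta\,\mathsf e$.

*Proof.* By Lemma 1 and Eq. (14), $W_2-\nu_2\ge c$ within a fixed distance of the complement of the chosen neighborhood. Lemma 3 applied to $u_2$ proves (a).

For (b), the set of minima of $\Phi_2$ at $\beta=\beta_e$ is $\{0\}\cup\Gamma$. Decrease $\Delta\beta$ so that the interval $|\beta-\beta_e|\le\Delta\beta$ lies in the window and above $\beta_p$. Decrease it further so that $\Phi_2-\min\Phi_2$ is bounded below by a positive constant near the complement of $B\cup\mathcal T$, throughout the interval. Equation (14) and Lemma 3 then bound both the guest density and the guest mass outside $B\cup\mathcal T$ by $\eta\,\mathsf e$, uniformly on the interval.

By (a), the fraction in $B$ is at most $\mathsf e$ at $\beta=\beta_e-\Delta\beta$. It is at least $1-\mathsf e$ at $\beta=\beta_e+\Delta\beta$. The ground state is continuous in $\beta$, so the value $f$ is attained in between. ∎

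In part (b), the guest density reaches at least $c\eta$ in both $B$ and $\mathcal T$. Its isodensity surfaces at levels between $\eta\,\mathsf e$ and $c\eta$ therefore separate into a core and an axially symmetric ring. As $a_{12}$ rises through $a_*$, the guest goes from a core, through a Saturn profile, to a detached ring. The example of Sec. III C realizes this sequence near $a_{12}\approx31a_0$ if $a_2$ is raised to $250a_0$, because then $\beta_0\approx0.26>\beta_e$.

Since $K$ is positive definite at every wave vector, these Saturn states do not arise from a roton instability. They do require the dipoles. As $d_1d_2\to0$, the condition $t_\perp<I_1$ fails and the ring cannot detach. When both moments vanish, Eq. (20) reduces to the contact-interaction TF threshold $A_{12}=A_{11}\min(p_2/p_1,q_2/q_1)$ (compare Ref. [18]).

## IV. Summary

Under the ring condition (R), the comparison of two explicit numbers decides what happens to a minority species at $a_{12}=a_*$. If $\beta_e<\beta_0$, the unique ground state passes there through a Saturn profile. If $\beta_e>\beta_0$, the detached ring persists into the collapse regime, at least down to $a_*$, and a whole wedge of atom numbers is stable. For any composition, suitable harmonic traps give stability at all large atom numbers whenever $a_{12}>-2\bar a$. For general axially symmetric harmonic traps, Eq. (20) gives the demixing threshold of a minority species in the miscible window.

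These results have the following limits. They concern the GP model, without quantum fluctuations or atom loss. Theorem 2 is asymptotic, and we have not computed $\eta_0$ or the atom numbers at which the asymptotics sets in. We do not prove instability below $a_*$. Finally, we assume $a_i>a_{dd}^{(i)}$, whereas the dysprosium of Ref. [4] has $a<a_{dd}$ and collapses on its own. The stability lines computed there are not contradicted. What Theorem 1 shows is that collapse driven by inter-species attraction need not produce a critical atom number.

## References

[1] A. Trautmann *et al.*, Phys. Rev. Lett. **121**, 213601 (2018).

[2] S. Nie *et al.*, arXiv:2606.26606; M. Duerbeck *et al.*, arXiv:2606.23528.

[3] K. Góral and L. Santos, Phys. Rev. A **66**, 023613 (2002).

[4] L. E. Young-S. and S. K. Adhikari, Phys. Rev. A **86**, 063611 (2012); arXiv:1208.3215.

[5] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. **98**, 030406 (2007).

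[6] R. M. Wilson, C. Ticknor, J. L. Bohn, and E. Timmermans, Phys. Rev. A **86**, 033606 (2012).

[7] R. K. Kumar, P. Muruganandam, L. Tomio, and A. Gammal, arXiv:1704.06826.

[8] A.-C. Lee, D. Baillie, P. B. Blakie, and R. N. Bisset, Phys. Rev. A **103**, 063301 (2021).

[9] Z. Wang, W. Bao, J.-R. Luo, G. Watanabe, and K.-T. Xi, arXiv:2605.18139.

[10] C. Eberlein, S. Giovanazzi, and D. H. J. O'Dell, Phys. Rev. A **71**, 033618 (2005).

[11] R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008).

[12] W. Bao, Y. Cai, and H. Wang, J. Comput. Phys. **229**, 7874 (2010).

[13] J. Bellazzini and L. Jeanjean, SIAM J. Math. Anal. **48**, 2028 (2016).

[14] S. Chandrasekhar, *Ellipsoidal Figures of Equilibrium* (Yale University Press, 1969), Chap. 3.

[15] R. R. Coifman and C. Fefferman, Studia Math. **51**, 241 (1974).

[16] F. Ricci and E. M. Stein, J. Funct. Anal. **73**, 179 (1987).

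[17] R. R. Coifman, R. Rochberg, and G. Weiss, Ann. of Math. **103**, 611 (1976).

[18] T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. **77**, 3276 (1996).
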